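\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof that Abels' group has a quadratic Dehn function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65; Secondary 20F05, 20F16, 22D05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cornulier and Tessera that the Dehn function of Abels' group is quadratic over every nondiscrete locally compact field. Their commutator calculus in the center is replaced by the observation that certain conjugates of a single root subgroup commute. The argument also applies to the discrete groups that they consider.
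\end{abstract}

\maketitle

\section{Introduction}

Given a commutative ring $R$ with unit, Abels' group \cite{Ab1} is
\[A_4(R)=\begin{pmatrix}
1&R&R&R\\ 0&R^\times&R&R\\ 0&0&R^\times&R\\ 0&0&0&1
\end{pmatrix}\subset\mathrm{GL}_4(R).\]
Abels showed that $A_4(\Z[1/p])$ is finitely presented although its center is not finitely generated, and that $A_4(\mathbf{Q}_p)$ is compactly presented \cite{Ab1,Ab2}.

\subsection*{Quadratic filling over locally compact fields}

The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[Cornulier--Tessera {\cite[Theorem 1.1]{CT13}}]\label{main}
Let $\K$ be a nondiscrete locally compact field, of any characteristic. Then $A_4(\K)$ is compactly presented and its Dehn function is quadratic.
\end{thm}

The proof in \cite{CT13} first fills arbitrary loops in four subgroups, and uses a trick of Gromov to reduce to products of $27$ conjugates of generators. Most of the work then goes into the exponentially distorted center. Such a product is sorted and rewritten as a product of up to $52$ commutators; these are compared by means of Hall's identity and finally added up, with an area estimate at each step.

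Two other routes go through much more general theorems. In characteristic zero, one can apply \cite[Theorem F]{CT17}. Also, $A_4(\K)$ acts properly and cocompactly on a horosphere in the symmetric space or building of $\mathrm{PGL}_4(\K)$, so one can appeal to Dru\c tu's filling theorem for horospheres \cite[Theorem 1.1]{Dr}; see also \cite{LP,Yo,LY}. We use none of these results.

\subsection*{Avoiding the center}

Write $U_{ij}$ for the root subgroups. The conjugates of $U_{23}$ by $U_{12}$, and those by $U_{34}$, all lie in the abelian group $U_{13}U_{23}U_{24}$. As $U_{12}$ commutes with $U_{34}$, it follows formally that all conjugates of $U_{23}$ by $U_{12}U_{34}$ commute with each other. Four of these conjugates generate the rest, and we use them as coordinates. With this normal form there is nothing to prove about the central subgroup $U_{14}$, which never appears. The whole commutator calculus is replaced by Lemma \ref{pres}, a short statement involving no areas, and no Dehn function of an auxiliary nonabelian subgroup is needed.

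The remaining ingredients are known, and we prove the little that we need of them. Lemma \ref{conj} is essentially Claim 1 in \cite[\S5]{CT10}, and we use contracting elements as in Claim 2 there, an idea going back to \cite{BS,Ab2}. The halving argument of \S\ref{gromov} is Gromov's trick \cite[p.~86]{Gro}. The idea of deriving area bounds from a presentation over a ring of functions of exponential growth comes from \cite{CT17}. Presentations like that of Lemma \ref{pres} are also known (compare \cite{Ab1,BD,SR}), and deducing the commutation of all conjugates from that of a few is a classical device for metabelian groups \cite{Bau,BS}. Our contribution is to apply this device to $U_{23}$, together with the resulting normal form.

\subsection*{Application to discrete groups}

The finitely generated examples of \cite{CT13} rely on a variant of Theorem \ref{main} for products of fields, whose proof is sketched there. Our argument yields this variant too, and with it the following statement, which includes \cite[Theorem 5.1]{CT13}.

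\begin{cor}\label{arith}
Let $\Sigma$ be a finite set of at least three places of a global field, containing the Archimedean ones, and let $\mathcal{O}$ be the ring of $\Sigma$-integers. Then $A_4(\mathcal{O})$ is finitely presented and its Dehn function is quadratic.
\end{cor}

\subsection*{Organization}

Section \ref{recall} fixes conventions. The entire proof of Theorem \ref{main} is in Section \ref{proof}, and Corollary \ref{arith} is obtained in Section \ref{lattices}.

\section{Dehn function}\label{recall}

Let $S$ be a compact generating subset of a locally compact group $G$, with word length $|\cdot|_S$. Elements of the free group $F$ on $S$ are called words, and those that are trivial in $G$ are called relations. Fix an integer $r$, and call \emph{relators} the relations of length at most $r$. The \emph{area} of $w\in F$ is the least number of conjugates of relators with product $w$, or $\infty$ if there is no such product. Area is subadditive, and invariant under inversion and conjugation.

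The \emph{Dehn function} $\delta(n)$ is the supremum of the areas of relations of length at most $n$. If it is finite for all $n$, then $G$ is compactly presented. Compact presentability and the growth type of $\delta$ are independent of $S$ and of $r$ (taken large enough), and are the same for $G$ and for any closed cocompact subgroup; see \cite[\S2]{CT10}. This standard invariance is the only outside fact about Dehn functions that we use.

We write ${}^gh=ghg^{-1}$ and $\log^+x=\log\max(1,x)$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Generators and normal form}\label{gen}

Let $U(R)$ be the group of upper unitriangular $4\times4$ matrices over $R$, and let $e_{ij}(x)$ denote the elementary matrices. Put $a=e_{12}(1)$ and $c=e_{34}(-1)$.

\begin{lem}\label{nf}
Every element of $U(R)$ has a unique expression
\begin{equation}\label{form}
e_{23}(y_1)\cdot{}^{a}e_{23}(y_2)\cdot{}^{c}e_{23}(y_3)\cdot{}^{ac}e_{23}(y_4)\cdot e_{12}(x)\,e_{34}(z)
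\end{equation}
with $y_1,\dots,y_4,x,z\in R$.
\end{lem}

\begin{proof}
The $(1,2)$ and $(3,4)$ entries define a homomorphism $U(R)\to R^2$, which sends \eqref{form} to $(x,z)$. Taking the upper right block identifies its kernel with the additive group $M_2(R)$. The first four factors in \eqref{form} correspond to
\[y_1\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
y_2\begin{pmatrix}1&0\\1&0\end{pmatrix},\quad
y_3\begin{pmatrix}0&0\\1&1\end{pmatrix},\quad
y_4\begin{pmatrix}1&1\\1&1\end{pmatrix},\]
and these four integer matrices form a basis of $M_2(R)$.
\end{proof}

Choose an absolute value defining the topology of $\K$, and $t\in\K$ with $0<|t|<1$. Let $D\simeq\Z^2$ be the group of matrices $\diag(1,t^k,t^l,1)$, and let $T=\{\tau,\tau'\}$ be its standard basis. Since $\K^\times/t^\Z$ is compact, it suffices to prove the theorem for the closed cocompact subgroup
\[G=U(\K)\rtimes D.\]

Let $J=\{12,13,23,24,34\}$. For $\alpha\in J$ and $d=\diag(1,t^k,t^l,1)$ we have ${}^de_\alpha(x)=e_\alpha(\chi_\alpha(d)x)$, where
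\begin{equation}\label{chi}
(\chi_{12},\chi_{13},\chi_{23},\chi_{24},\chi_{34})(d)=(t^{-k},t^{-l},t^{k-l},t^{k},t^{l}).
\end{equation}
We use the compact set
\[S=T\cup\{e_\alpha(x):\alpha\in J,\ |x|\le1\}.\]
A \emph{$T$-word} is a word in $\tau^{\pm1},\tau'^{\pm1}$. We choose representative words as follows.
\begin{itemize}
\item For $d\in D$, let $\hat d$ be a shortest $T$-word representing $d$. Its length is $|d|_S$, as one sees by projecting $G$ onto $D$.
\item For $\alpha\in J$ and $x\in\K$, let $\hat e_\alpha(x)=v^{-1}sv$, where $v$ is a shortest $T$-word with $|\chi_\alpha(v)x|\le1$ and $s$ is the letter $e_\alpha(\chi_\alpha(v)x)$. This word represents $e_\alpha(x)$, has length $O(1+\log^+|x|)$, and is a single letter if $|x|\le1$.
\item For $g=ud$ with $u\in U(\K)$ and $d\in D$, let $\sigma(g)$ be obtained by writing $u$ in the form \eqref{form}, replacing each $e_\alpha$ by $\hat e_\alpha$, and appending $\hat d$. (Both $a$ and $c$ are letters.)
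\end{itemize}
As $\sigma(g)$ represents $g$, the set $S$ generates $G$. If $|g|_S\le1$, then all parameters in \eqref{form} have absolute value at most $1$, so $\sigma(g)$ has length at most $15$. We take $r=16$.

\subsection{Relations with contracting elements}

The following relations hold in $U(R)$ for all $x,y\in R$.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{ll@{\qquad}c}
&&(k,l)\\
\text{(R1)}&e_\alpha(x)e_\alpha(y)=e_\alpha(x+y)\quad(\alpha\in J)&\\
\text{(R2)}&[e_{12}(x),e_{34}(y)]=1&(-1,1)\\
\text{(R3)}&[e_\alpha(x),e_\beta(y)]=1\quad(\alpha,\beta\in\{13,23,24\})&(1,-1)\\
\text{(R4)}&{}^{e_{12}(x)}e_{23}(y)=e_{23}(y)e_{13}(xy)&(-1,-2)\\
\text{(R5)}&{}^{e_{34}(x)}e_{23}(y)=e_{23}(y)e_{24}(-xy)&(2,1)
\end{array}\]
Each relation has a \emph{contracting element}, that is, some $q\in D$ with $|\chi_\alpha(q)|<1$ for every index $\alpha$ occurring in it. By \eqref{chi}, this is clear for (R1), and for the others we can take $q=\diag(1,t^k,t^l,1)$ with $(k,l)$ as listed.

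The next lemma bounds the cost of conjugating by an element of $D$.

\begin{lem}\label{conj}
Uniformly in $\alpha\in J$, $d\in D$ and $x\in\K$, we have
\[\area\Big(\hat d\,\hat e_\alpha(x)\,\hat d^{-1}\,\hat e_\alpha(\chi_\alpha(d)x)^{-1}\Big)=O\big((1+|d|_S+\log^+|x|)^2\big).\]
\end{lem}

\begin{proof}
This relation is conjugate to $wsw^{-1}s'^{-1}$, where $s=e_\alpha(y)$ and $s'=e_\alpha(y')$ are letters and $w$ is a $T$-word of length $\ell=O(1+|d|_S+\log^+|x|)$. Exchanging two adjacent letters of a $T$-word costs at most one relator. So, at a cost of at most $\ell^2$, we may assume that the letters of $w$ with $|\chi_\alpha|>1$ stand to the left of the others.

Now conjugate $s$ by the letters of $w$, one at a time, from right to left. The absolute value of its entry starts at $|y|\le1$, is at first nonincreasing, and then increases to $|y'|\le1$. Thus all intermediate conjugates belong to $S$, and each of the $\ell$ steps uses one relator of length at most $4$.
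\end{proof}

\subsection{Gromov's trick}\label{gromov}

It is enough to fill triangles whose sides are normal forms.

\begin{prop}\label{tri}
There is a constant $C$ such that, for all $g,h\in G$,
\[\area\big(\sigma(g)\sigma(h)\sigma(gh)^{-1}\big)\le C(1+|g|_S+|h|_S)^2.\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{tri}]
Write $\bar w$ for the image in $G$ of a word $w$. Let $f(n)$ be the supremum of $\area(w\,\sigma(\bar w)^{-1})$ over words of length at most $n$. Our choice of $r$ gives $f(1)\le1$.

A word of length at most $2n$ is a product $w_1w_2$ of words of length at most $n$. Replacing it first by $\sigma(\bar w_1)\sigma(\bar w_2)$ and then by $\sigma(\bar w_1\bar w_2)$, we obtain
\[f(2n)\le2f(n)+9Cn^2\qquad(n\ge1).\]
By induction $f(2^k)\le(1+9C)4^k$. Since $f$ is nondecreasing and $\sigma(1)$ is a relator, $\delta(n)\le f(n)+1=O(n^2)$.

For the lower bound, project to $D\simeq\Z^2$. Relators become lattice loops enclosing a bounded signed area, whereas the relation $[\tau^n,\tau'^n]$, of length $4n$, encloses a square of area $n^2$.
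\end{proof}

\subsection{Proof of Proposition \ref{tri}}\label{end}

We begin with the algebraic step.

\begin{lem}\label{pres}
For every commutative ring $R$ with unit, the generators $e_\alpha(x)$, where $\alpha\in J$ and $x\in R$, and the relations \textup{(R1)--(R5)} form a presentation of $U(R)$.
\end{lem}

\begin{proof}
We work in the group $\Gamma$ defined by this presentation, keeping the notation $a=e_{12}(1)$, $c=e_{34}(-1)$. By (R1) and (R2),
\[B=\{e_{23}(y):y\in R\}\quad\text{and}\quad P=\{e_{12}(x)e_{34}(z):x,z\in R\}\]
are abelian subgroups. Let $N$ be the subgroup generated by the conjugates ${}^pB$ with $p\in P$. It is normalized by $P$, and contains every $e_{13}(y)$ and $e_{24}(y)$ by (R4) and (R5). Hence $\Gamma=NP$.

Let $p=a'c'$, with $a'=e_{12}(x)$ and $c'=e_{34}(z)$. By (R4) and (R5), both ${}^{a'^{-1}}B$ and ${}^{c'}B$ lie in the subgroup generated by the $e_{13}(y)$, $e_{23}(y)$ and $e_{24}(y)$, so they commute by (R3). Conjugating by $a'$, we see that $B$ commutes with ${}^pB$. This holds for every $p\in P$, so \emph{$N$ is abelian}.

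Next, (R1), (R4) and (R5) give
\[{}^{a'}e_{23}(y)=e_{23}(y-xy)\cdot{}^{a}e_{23}(xy),\qquad
{}^{c'}e_{23}(y)=e_{23}(y+zy)\cdot{}^{c}e_{23}(-zy).\]
Thus ${}^{a'}B\subset B\cdot{}^aB$ and ${}^{c'}B\subset B\cdot{}^cB$. As $P$ is abelian,
\[{}^{p}B\subset{}^{a'}B\cdot{}^{c}({}^{a'}B)\subset B\cdot{}^aB\cdot{}^cB\cdot{}^{ac}B.\]
The right-hand side is a subgroup because $N$ is abelian, so it equals $N$. Therefore every element of $\Gamma=NP$ has the form \eqref{form}, and by Lemma \ref{nf} the natural homomorphism $\Gamma\to U(R)$ is bijective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tri}]
To obtain a uniform constant, we treat all pairs $(g,h)$ at once, by working with functions on $I=G\times G$. Operations and inequalities are pointwise, and $n$ now denotes the function $(g,h)\mapsto1+|g|_S+|h|_S$. Define
\begin{align*}
R&=\{x\in\K^I:\ |x|\le C^{\,n}\text{ for some constant }C\},\\
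\Lambda&=\{d\in D^I:\ |d|_S\le Cn\text{ for some constant }C\},\\
Q&=F^I\big/\{w\in F^I:\ \area(w)\le Cn^2\text{ for some constant }C\}.
\end{align*}
Then $R$ is a ring with unit, and $U(R)\rtimes\Lambda$ is a subgroup of $G^I$. The set factored out in the last line is a normal subgroup, by the properties of area noted in Section \ref{recall}, so $Q$ is a group.

The two projections $I\to G$ belong to $U(R)\rtimes\Lambda$. Indeed, if $g=ud$ then $|d|_S\le|g|_S$ and $|u|_S\le2|g|_S$. The entries of $u$ are therefore at most exponential in $|g|_S$, because $S\cup S^{-1}$ is bounded in a submultiplicative matrix norm. Hence it suffices to show that the map
\[\sigma:U(R)\rtimes\Lambda\longrightarrow Q,\]
obtained by applying $\sigma$ pointwise, is a homomorphism: multiplicativity on the two projections is exactly the proposition.

For $d\in\Lambda$ and $x\in R$, regard $\hat d$ and $\hat e_\alpha(x)$ as elements of $Q$. The map $d\mapsto\hat d$ is a homomorphism, since a $T$-word of length $\ell$ can be sorted by at most $\ell^2$ exchanges. Lemma \ref{conj} says that
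\begin{equation}\label{equiv}
\hat d\,\hat e_\alpha(x)\,\hat d^{-1}=\hat e_\alpha(\chi_\alpha(d)x)\quad\text{in }Q.
\end{equation}

We claim that the elements $\hat e_\alpha(x)$ of $Q$ satisfy (R1)--(R5). Write one of these relations as $\prod_{j=1}^m e_{\alpha_j}(x_j)^{\varepsilon_j}=1$, with $m\le5$, $x_j\in R$ and $\varepsilon_j=\pm1$, and let $q$ be its contracting element. For a large enough integer $M$, the element $d=q^{Mn}$ of $\Lambda$ satisfies $|\chi_{\alpha_j}(d)x_j|\le1$ for all $j$. By \eqref{equiv},
\[\hat d\,\Big(\prod_{j=1}^m\hat e_{\alpha_j}(x_j)^{\varepsilon_j}\Big)\,\hat d^{-1}=\prod_{j=1}^m\hat e_{\alpha_j}(\chi_{\alpha_j}(d)x_j)^{\varepsilon_j}\quad\text{in }Q.\]
At each point of $I$, the right-hand side is a relation with at most five letters, hence a relator. So it is trivial in $Q$, which proves the claim.

By Lemma \ref{pres}, the assignment $e_\alpha(x)\mapsto\hat e_\alpha(x)$ defines a homomorphism $U(R)\to Q$. By \eqref{equiv}, it combines with $d\mapsto\hat d$ into a homomorphism $U(R)\rtimes\Lambda\to Q$. This homomorphism is $\sigma$, because the expression \eqref{form} of an element of $U(R)$ evaluates, at each point of $I$, to the unique such expression over $\K$.
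\end{proof}

\section{Examples with lattices}\label{lattices}

Let now $\K=\K_1\times\dots\times\K_m$ be a product of nondiscrete locally compact fields, with absolute values $|\cdot|_1,\dots,|\cdot|_m$. Let $L$ be a discrete subgroup of $\K^\times$ that is free abelian of finite rank, and put $D=\{\diag(1,t,t',1):t,t'\in L\}$.

\begin{thm}\label{prod}
If the homomorphisms $\lambda_i=\log|\cdot|_i:L\to\mathbf{R}$ are nonzero and pairwise nonproportional, then $G=U(\K)\rtimes D$ is compactly presented and its Dehn function is quadratic.
\end{thm}

\begin{proof}
Let $T$ be a basis of $D$, and let $S$ consist of $T$ and of the $e_\alpha(x)$ with $\alpha\in J$ and $x$ in the unit ball of some $\K_i$. For $u_i\in U(\K_i)$, define $\sigma(u_i)$ as in \S\ref{gen}, and put $\sigma(u_1\cdots u_md)=\sigma(u_1)\cdots\sigma(u_m)\hat d$. Take $r=16m$. Lemma \ref{conj} holds for each $\K_i$ with the same proof, and \S\ref{gromov} applies unchanged (for the lower bound, project $D$ onto $\Z^2$).

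Define $Q$, $\Lambda$ and rings $R_i\subset\K_i^I$ as in \S\ref{end}. For each $i$, any $t\in L$ with $|t|_i<1$ provides contracting elements for (R1)--(R5) over $\K_i$. So the argument of \S\ref{end} shows that $\sigma:U(R_i)\rtimes\Lambda\to Q$ is a homomorphism. To obtain Proposition \ref{tri} for $G$, it remains to check that the images of $U(R_i)$ and $U(R_j)$ commute when $i\ne j$.

Let $\alpha,\beta\in J$. On $D=L\times L$, the homomorphisms $\log|\chi_\alpha|_i$ and $\log|\chi_\beta|_j$ have the form $(k\lambda_i,l\lambda_i)$ and $(k'\lambda_j,l'\lambda_j)$, with $(k,l)$ and $(k',l')$ nonzero. They are thus linearly independent, so both are negative at some $q\in D$. This $q$ is a contracting element for the relation $[e_\alpha(x),e_\beta(y)]=1$, where $x\in R_i$ and $y\in R_j$. Conjugating by $q^{Mn}$ as in \S\ref{end}, we conclude that this relation holds in $Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arith}]
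The ring $\mathcal{O}$ is a cocompact lattice in the product $\K$ of the completions at the $m\ge3$ places of $\Sigma$. By Dirichlet's unit theorem, $\mathcal{O}^\times$ has a subgroup $L$ of finite index that $(\lambda_1,\dots,\lambda_m)$ maps isomorphically onto a lattice in a hyperplane $\sum c_ix_i=0$ of $\mathbf{R}^m$, with all $c_i>0$. Since $m\ge3$, any two coordinates are linearly independent on this hyperplane, so Theorem \ref{prod} applies. Finally, $U(\mathcal{O})\rtimes D$ is a cocompact lattice in $G$ and has finite index in $A_4(\mathcal{O})$.
\end{proof}

\end{document}
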